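\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Kadec problem in high dimensions]
{The Duffin--Eachus constant is not asymptotically optimal in the multivariate Kadec problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $\eta>0$ with the following property. If $\lambda_n\in\R^d$ and $|\lambda_n-n|\le(\log2+\eta)/(\pi\sqrt d)$ for all $n\in\Z^d$, then the exponentials $e^{i\lambda_n\cdot\xi}$ form a Riesz basis of $L^2([-\pi,\pi]^d)$. In particular, the bound $\log2/(\pi d)$ for perturbations in the maximum norm, to which the theorems of Sun--Zhou and Bailey lead in high dimensions, is not asymptotically optimal. The proof uses a plurisubharmonic function, glued around the cusp $R^2=P^3$, to show that the first three Taylor terms in the classical perturbation argument cannot all be nearly extremal. We also show that the normalized optimal constants converge as $d\to\infty$. We do not determine their limits.
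\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In 1942, Duffin and Eachus \cite{DE1942} used Taylor's formula to study small perturbations of the trigonometric system. They showed that $\{e^{i\lambda_n\xi}\}_{n\in\Z}$ is a Riesz basis of $L^2(-\pi,\pi)$ whenever
\[
\sup_n|\lambda_n-n|<\frac{\log2}{\pi}=0.2206\ldots
\]
Kadec \cite{K1964} proved in 1964 that, for real $\lambda_n$, the right-hand side can be replaced by $\frac14$, which is the best possible constant.

The same question can be asked in several variables, for the system
\begin{equation}\label{system}
\{e^{i(n+\delta_n)\cdot\xi}\}_{n\in\Z^d},\qquad \delta_n\in\R^d.
\end{equation}
Let $K_d$ be the supremum of all $L$ such that \eqref{system} is a Riesz basis of $L^2([-\pi,\pi]^d)$ whenever $|\delta_n|_\infty\le L$ for every $n$. Define $K_d'$ in the same way with the Euclidean norm $|\delta_n|$. Sun and Zhou \cite{SZ1999} extended Kadec's method to this setting, and Bailey \cite{B2010} extended that of Duffin and Eachus, obtaining
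\begin{equation}\label{bailey}
K_d\ge\frac{\log2}{\pi d}.
\end{equation}
Bailey \cite{B2012} also showed that the two bounds are asymptotically equivalent as $d\to\infty$.

Thus the advantage of Kadec's method disappears in high dimensions, and one is led to ask whether \eqref{bailey} is asymptotically sharp. As far as we know, this has not been decided. We show that it is not sharp, even when the perturbations range over the Euclidean ball circumscribed about the cube $|\delta|_\infty\le L$.

\begin{theorem}\label{main}
There is an absolute constant $\eta>0$ such that, for every $d\ge1$, the system \eqref{system} is a Riesz basis of $L^2([-\pi,\pi]^d)$ whenever
\[
\sup_n|\delta_n|\le\frac{\log2+\eta}{\pi\sqrt d}.
\]
Moreover, the following two limits exist and satisfy
\[
\frac{\log2}{\pi}<\lim_{d\to\infty}\sqrt d\,K_d'\le\lim_{d\to\infty}dK_d\le\frac14.
\]
\end{theorem}

The theorem falls short of a full solution of the multivariate Kadec problem, since it does not identify either limit. The proof is effective, but the value of $\eta$ that it gives is extremely small.

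\subsection{Notation and conventions}
The Fourier transform is normalized to be unitary. We write $PW_d$ for the space of $f\in L^2(\R^d)$ such that $\widehat f$ is supported in $[-\pi,\pi]^d$, and $\|f\|$ for the $L^2$ norm. These functions extend to entire functions, and
\[
\sum_{n\in\Z^d}|f(n)|^2=\|f\|^2.
\]
Similarly, if $F\in L^2(\R^d)$ and $\widehat F$ has compact support in $\R\times[-\pi,\pi]^{d-1}$, then
\begin{equation}\label{partial}
\sum_{n'\in\Z^{d-1}}\int_\R|F(t,n')|^2\,dt=\|F\|^2.
\end{equation}
For a bounded sequence $\delta=(\delta_n)$ in $\R^d$, define
\[
S_\delta f=\big(f(n+\delta_n)\big)_{n\in\Z^d}.
\]
By Fourier inversion, \eqref{system} is a Riesz basis if and only if $S_\delta$ is an isomorphism of $PW_d$ onto $\ell^2(\Z^d)$.

We identify $(\C^d)^{\otimes k}$ with $\C^{d^k}$. It carries the Euclidean norm $|\cdot|$ and the \emph{bilinear} product $X\cdot Y=\sum_\alpha X_\alpha Y_\alpha$. We set $T_0f=f$ and
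\[
T_kf=(\pi\sqrt d)^{-k}\big(\partial_{j_1}\cdots\partial_{j_k}f\big)_{1\le j_1,\dots,j_k\le d}.
\]
Since $|\xi|\le\pi\sqrt d$ on the cube, every $f\in PW_d$ satisfies
\begin{equation}\label{bernstein}
|\widehat{T_kf}|\le|\widehat f|
\ \ \text{ and }\ \
\sum_{n\in\Z^d}|T_kf(n)|^2=\|T_kf\|^2\le\|f\|^2.
\end{equation}

\subsection{Historical background}

The stability problem goes back to Paley and Wiener \cite{PW1934}, who obtained the constant $1/\pi^2$. An example of Levinson \cite{L1940} shows that no constant larger than $\frac14$ is admissible. Together with Kadec's theorem, it gives
\begin{equation}\label{one-dim}
K_1=K_1'=\tfrac14;
\end{equation}
see also \cite{Y2001}. In one variable, Pavlov \cite{Pa1979} later characterized all Riesz bases of exponentials by a Muckenhoupt condition on the generating function. Kadec's constant can then be read off from the Helson--Szeg\H{o} theorem, as explained by Hru\v{s}\v{c}\"ev, Nikol'skii, and Pavlov \cite{HNP1981}.

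The multivariate problem was studied by Favier and Zalik \cite{FZ1995}. If the $j$th coordinate of $\delta_n$ depends only on $n_j$, then \eqref{system} is a tensor product and the constant $\frac14$ remains valid. For arbitrary perturbations with $|\delta_n|_\infty\le L<\frac14$, Sun and Zhou \cite{SZ1999} gave the sufficient condition
\[
\Big(1-\cos\pi L+\sin\pi L+\frac{\sin\pi L}{\pi L}\Big)^d-\Big(\frac{\sin\pi L}{\pi L}\Big)^d<1.
\]
When $L=c/(\pi d)$ and $d\to\infty$, its left-hand side tends to $e^c-1$. Bailey's condition is exactly $e^c-1<1$. Both arguments expand the perturbation in a series of operators and add the norms of the terms.

\subsection{The main estimate and the outline of the proof}

Suppose that $\delta_n=c\,\omega_n/(\pi\sqrt d)$, where the $\omega_n$ are unit vectors. Taylor's formula reads
\[
f(n+\delta_n)=f(n)+\sum_{k\ge1}\frac{c^k}{k!}\,T_kf(n)\cdot\omega_n^{\otimes k}.
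\]
At $c=\log2$ the coefficients $c^k/k!$, $k\ge1$, add up to one. By \eqref{bernstein}, the left-hand side can then be small in $\ell^2$ only if $T_kf(n)$ is close to $-f(n)\omega_n^{\otimes k}$ for each fixed $k$. We exclude this by proving that
\begin{equation}\label{intro ineq}
\sum_{k=1}^3\sum_{n\in\Z^d}\big|T_kf(n)+f(n)\omega_n^{\otimes k}\big|^2\ge\gamma\|f\|^2
\end{equation}
for real $f\in PW_d$, with $\gamma>0$ independent of the dimension.

The idea is as follows. If the left-hand side were small, then along the lines in a suitable coordinate direction there would be a function $g$ such that $\overline g$, $g^2$, and $g^3$ are all close to analytic functions in the upper half-plane. We show that $g=g^3/g^2$ then behaves like an analytic function when integrated against $\overline g$, which forces $\int|g|^2$ to be small. Recovering a function from its square and its cube is a classical device; for smooth functions it is the theorem of Joris \cite{J1982}. Here the relations hold only approximately in the mean, and we have no control of the zeros of the approximate square.

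We handle these zeros with the plurisubharmonic function of Lemma \ref{gluing}. The use of subharmonic functions to prove inequalities for analytic functions follows Pichorides \cite{Pi1972} and Cole (see \cite{G1978}). Gluing such functions from pieces appears in \cite{Pi1972} and in the work of Ess\'en, Shea, and Stanton \cite{ESS2002}. The device of inserting a second expression in a narrow cone, and comparing the two expressions at its edges, is used by Grigoriadis, Paparizos, and Psaromiligkos \cite[Lemma~2.7]{GPP2026}.

Section \ref{sec:tools} contains this construction and the proof of \eqref{intro ineq}. In Section \ref{sec:proof} we deduce the Riesz basis property and then prove that the limits exist.

\section{Preparatory results}\label{sec:tools}

\begin{lemma}\label{taylor}
Let $c>0$ and $\delta_n=c\,r_n\omega_n/(\pi\sqrt d)$, where $0\le r_n\le1$ and the $\omega_n\in\R^d$ are unit vectors. For $k\ge0$, the operator
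\[
A_kf=\big(r_n^k\,T_kf(n)\cdot\omega_n^{\otimes k}\big)_{n\in\Z^d}
\]
is a contraction from $PW_d$ to $\ell^2(\Z^d)$. The operator $A_0f=(f(n))_n$ is unitary, and
\[
S_{t\delta}=\sum_{k\ge0}\frac{(tc)^k}{k!}A_k,\qquad 0\le t\le1.
\]
In particular, $S_{t\delta}$ is bounded and depends continuously on $t$ in the operator norm.
\end{lemma}

\begin{proof}
The bound for $A_k$ follows from \eqref{bernstein} and $|\omega_n^{\otimes k}|=1$. The statement about $A_0$ is the sampling theorem. The series therefore converges in the operator norm, uniformly in $t$. Its $n$th coordinate, applied to $f$, is the Taylor series of the entire function $f$ at $n$, evaluated at $n+t\delta_n$.
\end{proof}

Recall that a continuous function on an open subset of $\C^N$ is plurisubharmonic if its restriction to every complex line is subharmonic. This is a local property. It is preserved by finite maxima and by composition with holomorphic maps.

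\begin{lemma}\label{mean}
Let $B$ be a continuous plurisubharmonic function on $\C^N$ with $|B(Z)|\le C|Z|^2$. If $F\in L^2(\R;\C^N)$ and $\widehat F$ is supported in $[0,2\pi]$, then
\[
\int_\R B(F(t))\,dt\ge0.
\]
\end{lemma}

\begin{proof}
The function $F$ extends to an entire function that is bounded in the closed upper half-plane. Hence $B\circ F$ is continuous, subharmonic, and bounded there. Comparing it with its Poisson integral gives
\[
\pi y\,B(F(iy))\le\int_\R\frac{y^2}{t^2+y^2}\,B(F(t))\,dt,\qquad y>0.
\]
Since $B\circ F\in L^1(\R)$, the right-hand side tends to $\int_\R B(F(t))\,dt$ as $y\to\infty$. Also,
\[
\sqrt y\,F(iy)=\frac1{\sqrt{2\pi}}\int_0^{2\pi}\widehat F(\xi)\sqrt y\,e^{-y\xi}\,d\xi\longrightarrow0,
\]
because $\sqrt y\,e^{-y\xi}$ tends to zero weakly in $L^2(0,2\pi)$. Thus the left-hand side tends to zero.
\end{proof}

\begin{lemma}\label{gluing}
There is a continuous plurisubharmonic function $u=u(a,P,R)$ on $\C^3$ such that
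\begin{align}
u(ta,t^2P,t^3R)&=t^2u(a,P,R)\qquad(t>0),\label{homogeneous}\\
|u(a,P,R)|&\le\tfrac{15}{2}|a|\big(|P|^{1/2}+|R|^{1/3}\big),\label{growth}\\
u(a,g^2,g^3)&=-\Real(ag)\qquad(a,g\in\C).\label{cusp}
\end{align}
\end{lemma}

\noindent\emph{Remark.}
On the cusp $R^2=P^3$, condition \eqref{cusp} prescribes the values $-\Real(aR/P)$. This expression has poles at $P=0$, so we use it only near the cusp. Away from the cusp we use a multiple of $|a||R^2-P^3|^{1/6}$. A correction containing a smaller power of $|R^2-P^3|$ lets us pass from one expression to the other by a maximum.

\begin{proof}
Put $\Delta=R^2-P^3$ and
\[
u_1=6|a||P|^{1/4}|\Delta|^{1/12}-\Real\frac{aR}{P},
\qquad
u_2=\frac{15}{2}|a||\Delta|^{1/6}.
\]
A product of positive powers of moduli of holomorphic functions is plurisubharmonic. Hence $u_2$ is plurisubharmonic on $\C^3$, and $u_1$ is plurisubharmonic on $\{P\ne0\}$. For $P\ne0$, let
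\[
s=\big(|\Delta|/|P|^3\big)^{1/12}.
\]
Then
\begin{equation}\label{in s}
u_1=6s|a||P|^{1/2}-\Real\frac{aR}{P},
\qquad
u_2=\frac{15}{2}s^2|a||P|^{1/2},
\qquad
\Big|\frac RP\Big|\le|P|^{1/2}\sqrt{1+s^{12}},
\end{equation}
where the last inequality follows from $R^2=P^3+\Delta$. Define
\[
u=
\begin{cases}
u_1,&P\ne0\text{ and }s\le\frac12,\\
\max\{u_1,u_2\},&P\ne0\text{ and }\frac12<s<1,\\
u_2,&\text{otherwise}.
\end{cases}
\]

We compare the two expressions at the edges of the middle region. By \eqref{in s},
\[
u_1-u_2\ge|a||P|^{1/2}\Big(6s-\frac{15}{2}s^2-\sqrt{1+s^{12}}\Big).
\]
At $s=\frac12$ the last factor equals $\frac98-\sqrt{1+2^{-12}}>0$. Thus $u=u_1$ in a neighborhood of every point with $P\ne0$ and $s=\frac12$. In the same way,
\[
u_2-u_1\ge|a||P|^{1/2}\Big(\frac{15}{2}s^2-6s-\sqrt{1+s^{12}}\Big),
\]
and at $s=1$ the last factor equals $\frac32-\sqrt2>0$. Thus $u=u_2$ in a neighborhood of every point with $P\ne0$ and $s=1$. Finally, a point with $P=0$ and $R\ne0$ lies in the open set $\{|\Delta|>|P|^3\}$, on which $u=u_2$. It follows that $u$ is continuous and plurisubharmonic outside the line $\ell=\{P=R=0\}$.

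The function $u_2$ satisfies \eqref{growth}, since $|\Delta|^{1/6}\le|R|^{1/3}+|P|^{1/2}$. For $s\le1$, formula \eqref{in s} gives
\[
|u_1|\le(6+\sqrt2)|a||P|^{1/2}\le\tfrac{15}{2}|a||P|^{1/2}.
\]
This proves \eqref{growth}. In particular, $u$ vanishes on $\ell$ and is continuous there. A complex line other than $\ell$ meets $\ell$ in at most one point, and isolated points are removable for continuous subharmonic functions. Therefore $u$ is plurisubharmonic on all of $\C^3$.

Identity \eqref{homogeneous} holds for $u_1$ and $u_2$, and the dilation does not change $s$. Hence it holds for $u$. If $g\ne0$, then $s=0$ at $(a,g^2,g^3)$, and $u=u_1=-\Real(ag)$ there. For $g=0$, both sides of \eqref{cusp} vanish.
\end{proof}

We now transfer $u$ to the space in which the derivatives of $f$ take their values.

\begin{definition}
For $Z=(Z_0,Z_1,Z_2)\in\C\oplus\C^d\oplus(\C^d)^{\otimes2}$, let
\[
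B(Z)=u\big(Z_0,\ Z_1\cdot Z_1,\ -Z_2\cdot(Z_1\otimes Z_1)\big).
\]
For $g\in\C$ and a unit vector $\omega\in\R^d$, let
\[
W(g,\omega)=(\overline g,\ -g\omega,\ -g\,\omega\otimes\omega).
\]
\end{definition}

\begin{lemma}\label{pointwise}
The function $B$ is continuous and plurisubharmonic, and $|B(Z)|\le15|Z|^2$. Moreover, there is an absolute constant $M\ge15$ such that
\begin{equation}\label{upper bnd}
B(Z)\le-\tfrac12|g|^2+M|Z-W(g,\omega)|^2
\end{equation}
for every $Z$, every $g\in\C$, and every unit vector $\omega\in\R^d$.
\end{lemma}

\begin{proof}
The functions $P=Z_1\cdot Z_1$ and $R=-Z_2\cdot(Z_1\otimes Z_1)$ are holomorphic polynomials. By the Cauchy--Schwarz inequality, $|P|\le|Z|^2$ and $|R|\le|Z|^3$. The first assertions therefore follow from Lemma \ref{gluing}. They also give \eqref{upper bnd} for $g=0$.

By \eqref{homogeneous}, $B(tZ)=t^2B(Z)$ for $t>0$. We may thus assume that $|g|=1$. Write $W=W(g,\omega)$, so that $|W|=\sqrt3$. At $Z=W$ we have $(Z_0,P,R)=(\overline g,g^2,g^3)$, because $\omega\cdot\omega=1$. Hence $B(W)=-1$ by \eqref{cusp}.

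If $|Z-W|\le\rho$, then multilinearity and the Cauchy--Schwarz inequality give
\[
|Z_0-\overline g|\le\rho,\qquad
|P-g^2|\le(1+\rho)^2-1,\qquad
|R-g^3|\le(1+\rho)^3-1.
\]
These bounds do not involve $d$, and $u$ is uniformly continuous on compact subsets of $\C^3$. Consequently, there is an absolute constant $\rho>0$ such that $B(Z)\le-\frac12$ whenever $|Z-W|\le\rho$.

If $|Z-W|>\rho$, then $|Z|\le(1+\sqrt3/\rho)|Z-W|$, and so
\[
B(Z)+\frac12\le\bigg(15\Big(1+\frac{\sqrt3}{\rho}\Big)^2+\frac1{2\rho^2}\bigg)|Z-W|^2.
\]
We take $M$ to be the constant on the right.
\end{proof}

We can now prove the estimate \eqref{intro ineq}.

\begin{proposition}\label{main-estimate}
There is an absolute constant $\gamma>0$ such that
\[
E:=\sum_{k=1}^3\sum_{n\in\Z^d}\big|T_kf(n)+f(n)\omega_n^{\otimes k}\big|^2\ge\gamma\|f\|^2
\]
for every real-valued $f\in PW_d$ and all unit vectors $\omega_n\in\R^d$.
\end{proposition}

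\begin{proof}
We may assume that $\|f\|=1$ and $E\le1$. We first choose a coordinate direction. Let $D_j=\pi^{-1}\partial_j$, and let $\tau_{n,j}$ be $\sqrt d$ times the $j$th coordinate of $\omega_n$. Separating the first index of each tensor gives
\[
E=\frac1d\sum_{j=1}^dE_j,
\ \ \text{ where }\ \
E_j=\sum_{k=0}^2\sum_{n\in\Z^d}\big|D_jT_kf(n)+\tau_{n,j}f(n)\omega_n^{\otimes k}\big|^2.
\]
Next, put
\[
G_j=\int_{[-\pi,\pi]^d}\Big(1-\frac{\xi_j^2}{\pi^2}\Big)|\widehat f(\xi)|^2\,d\xi\ge0.
\]
The term $k=1$ in the definition of $E$ shows that $\|T_1f\|\ge1-\sqrt E$. Therefore
\[
\frac1d\sum_{j=1}^dG_j=1-\|T_1f\|^2\le2\sqrt E.
\]
After relabeling the coordinates, we may thus assume that
\begin{equation}\label{direction}
E_1+G_1\le E+2\sqrt E\le3\sqrt E.
\end{equation}
Write $\tau_n=\tau_{n,1}$ and $n=(n_1,n')$.

Define $Z=(Z_0,Z_1,Z_2)$ on $\R^d$ by
\[
Z_k(x)=e^{i\pi x_1}\big(T_kf(x)+iD_1T_kf(x)\big),\qquad k=0,1,2.
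\]
The Fourier transform of $Z$ is supported in $[0,2\pi]\times[-\pi,\pi]^{d-1}$. For each $n'\in\Z^{d-1}$, Lemma \ref{mean} therefore applies to $Z(\cdot,n')$ and gives
\begin{equation}\label{positive int}
\int_\R B(Z(t,n'))\,dt\ge0.
\end{equation}

The function $Z$ varies slowly in the first variable. Indeed, $e^{-i\pi x_1}\partial_1Z_k$ is obtained from $T_kf$ by the Fourier multiplier
\[
i(\pi+\xi_1)\Big(1-\frac{\xi_1}{\pi}\Big)=i\pi\Big(1-\frac{\xi_1^2}{\pi^2}\Big).
\]
By \eqref{partial}, \eqref{bernstein}, and \eqref{direction},
\begin{equation}\label{slow}
\sum_{n'\in\Z^{d-1}}\int_\R|\partial_1Z(t,n')|^2\,dt\le3\pi^2G_1\le9\pi^2\sqrt E.
\end{equation}

We now examine $Z$ on the lattice. Set
\[
g_n=(-1)^{n_1}(1+i\tau_n)f(n)
\ \ \text{ and }\ \
W_n=W(g_n,\omega_n).
\]
Since $f$ and $\tau_n$ are real,
\[
Z_0(n)-\overline{g_n}=(-1)^{n_1}\,i\big(D_1f(n)+\tau_nf(n)\big),
\]
and, for $k=1,2$,
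\[
Z_k(n)+g_n\omega_n^{\otimes k}
=(-1)^{n_1}\Big[\big(T_kf(n)+f(n)\omega_n^{\otimes k}\big)
+i\big(D_1T_kf(n)+\tau_nf(n)\omega_n^{\otimes k}\big)\Big].
\]
Taking real and imaginary parts, we obtain
\begin{equation}\label{lattice}
\sum_{n\in\Z^d}|Z(n)-W_n|^2\le E+E_1\le4\sqrt E.
\end{equation}
In particular, $(g_n)\in\ell^2$. Also $\sum_n|g_n|^2\ge\sum_n|f(n)|^2=1$.

For $n_1\le t\le n_1+1$, the Cauchy--Schwarz inequality gives
\[
|Z(t,n')-Z(n)|^2\le\int_{n_1}^{n_1+1}|\partial_1Z(x_1,n')|^2\,dx_1.
\]
Together with \eqref{slow} and \eqref{lattice}, this yields
\[
\sum_{n\in\Z^d}\int_{n_1}^{n_1+1}|Z(t,n')-W_n|^2\,dt
\le(8+18\pi^2)\sqrt E\le200\sqrt E.
\]

Finally, sum \eqref{positive int} over $n'$ and apply \eqref{upper bnd} with $(g,\omega)=(g_n,\omega_n)$ on each interval $[n_1,n_1+1]$. The sums and integrals converge absolutely because $|B(Z)|\le15|Z|^2$. We find that
\[
0\le\sum_{n\in\Z^d}\int_{n_1}^{n_1+1}B(Z(t,n'))\,dt
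\le-\frac12\sum_{n\in\Z^d}|g_n|^2+200M\sqrt E
\le-\frac12+200M\sqrt E.
\]
The proposition follows with $\gamma=(400M)^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proposition}\label{basis}
There is an absolute constant $\eta>0$ such that $S_\delta$ is an isomorphism of $PW_d$ onto $\ell^2(\Z^d)$ whenever $\sup_n|\delta_n|\le(\log2+\eta)/(\pi\sqrt d)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the constant in Proposition \ref{main-estimate}, and put
\[
\varphi(c)=2-e^c+\frac{\gamma c^3}{24}.
\]
Since $\varphi(\log2)>0$, we can choose $\eta>0$ so that $c=\log2+\eta$ satisfies $c\le1$ and $\varphi(c)>0$. Write $\delta_n=c\,r_n\omega_n/(\pi\sqrt d)$ as in Lemma \ref{taylor}, taking any unit vector $\omega_n$ when $\delta_n=0$.

Let $f\in PW_d$ be real-valued. For real vectors $X,Y$ and $0\le r\le1$,
\[
r\,X\cdot Y\ge-\tfrac14|X-Y|^2=\tfrac14|X+Y|^2-\tfrac12\big(|X|^2+|Y|^2\big).
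\]
Apply this with $X=T_kf(n)$, $Y=f(n)\omega_n^{\otimes k}$, and $r=r_n^k$. Summing over $n$ and using \eqref{bernstein}, we get
\[
\langle A_kf,A_0f\rangle\ge-\|f\|^2+\frac14\sum_{n\in\Z^d}\big|T_kf(n)+f(n)\omega_n^{\otimes k}\big|^2.
\]
We multiply by $c^k/k!$ and sum over $k\ge1$, keeping the last term only for $k\le3$. For these values, $c^k/k!\ge c^3/6$. Lemma \ref{taylor} and Proposition \ref{main-estimate} give
\[
\langle S_\delta f,A_0f\rangle\ge\Big(1-(e^c-1)+\frac{\gamma c^3}{24}\Big)\|f\|^2=\varphi(c)\|f\|^2.
\]

The real and imaginary parts of a function in $PW_d$ belong to $PW_d$, and both $S_\delta$ and $A_0$ map real functions to real sequences. Hence
\[
\Real\langle A_0^{-1}S_\delta f,f\rangle\ge\varphi(c)\|f\|^2
\]
for all $f\in PW_d$. The operator $A_0^{-1}S_\delta$ and its adjoint are therefore bounded below, and so $S_\delta$ is an isomorphism.
\end{proof}

\begin{proposition}\label{limits}
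For all integers $d,k\ge1$,
\[
K_{d+1}\le K_d,\qquad K'_{d+1}\le K_d',\qquad
K_{kd}\le\frac{K_d}{k},\qquad K'_{kd}\le\frac{K_d'}{\sqrt k}.
\]
Consequently,
\[
\lim_{d\to\infty}dK_d=\inf_{d\ge1}dK_d
\ \ \text{ and }\ \
\lim_{d\to\infty}\sqrt d\,K_d'=\inf_{d\ge1}\sqrt d\,K_d'.
\]
\end{proposition}

\begin{proof}
Call a bounded sequence $\delta$ \emph{singular} if $S_\delta$ is not bounded below. Suppose that $S_\delta$ is not an isomorphism. By Lemma \ref{taylor}, there is a smallest $t\in(0,1]$ for which $S_{t\delta}$ is not an isomorphism. Then $t\delta$ is singular. Otherwise the inverses of $S_{t'\delta}$ would remain bounded as $t'$ increases to $t$, and $S_{t\delta}$ would be invertible. Thus $K_d$ and $K_d'$ are the infima of $\sup_n|\delta_n|_\infty$ and $\sup_n|\delta_n|$, respectively, over all singular $\delta$.

Let $\delta$ be singular in dimension $d$. The sequence $(n,m)\mapsto(\delta_n,0)$ is singular in dimension $d+1$, as one sees by testing on products $f(x)h(y)$ with $f\in PW_d$ and $h\in PW_1$. This proves the first two inequalities.

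For the other two, let $k\ge2$ and write the points of $\Z^{kd}$ as $n=(n^1,\dots,n^k)$, with $n^i\in\Z^d$. Define
\[
\widetilde\delta_n=\frac1k(\delta_m,\dots,\delta_m),
\qquad m=n^1+\dots+n^k.
\]
Then $|\widetilde\delta_n|_\infty=|\delta_m|_\infty/k$ and $|\widetilde\delta_n|=|\delta_m|/\sqrt k$. It suffices to show that $\widetilde\delta$ is singular.

Given $\varepsilon>0$, choose $f\in PW_d$ with $\|f\|=1$ and $\|S_\delta f\|<\varepsilon$. By density, we may assume that $\widehat f$ is supported in $[-\pi+\beta,\pi-\beta]^d$ for some $\beta>0$. Choose $h\in PW_{(k-1)d}$ with $\|h\|=1$ and with $\widehat h$ supported in $[-\beta/k,\beta/k]^{(k-1)d}$. Put
\[
F(x^1,\dots,x^k)=f(x^1+\dots+x^k)\,h(x^2-x^1,\dots,x^k-x^1).
\]
The frequencies of $F$ have the form
\[
(\xi-\zeta^2-\dots-\zeta^k,\ \xi+\zeta^2,\ \dots,\ \xi+\zeta^k),
\]
where $\xi$ lies in the support of $\widehat f$ and $(\zeta^2,\dots,\zeta^k)$ in that of $\widehat h$. The linear change of variables in the definition of $F$ has determinant $k^d$. Hence $F\in PW_{kd}$ and $\|F\|^2=k^{-d}$. On the other hand,
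\[
F(n+\widetilde\delta_n)=f(m+\delta_m)\,h(n^2-n^1,\dots,n^k-n^1).
\]
The same change of variables maps $\Z^{kd}$ injectively into itself, so that
\[
\|S_{\widetilde\delta}F\|\le\|S_\delta f\|\,\|h\|<\varepsilon.
\]
Since $\varepsilon$ is arbitrary, $\widetilde\delta$ is singular.

Now fix $d$, let $N\ge d$, and set $k=\lfloor N/d\rfloor$. The inequalities just proved give
\[
NK_N\le\frac NkK_d
\ \ \text{ and }\ \
\sqrt N\,K_N'\le\sqrt{\frac Nk}\,K_d'.
\]
Since $N/k\to d$ as $N\to\infty$, the upper limit of each sequence is at most its $d$th term. As $d$ is arbitrary, both sequences converge to their infima.
\end{proof}

Proposition \ref{basis} is the first assertion of Theorem \ref{main}, and it shows that $\sqrt d\,K_d'\ge(\log2+\eta)/\pi$. The inequality $|\delta|\le\sqrt d\,|\delta|_\infty$ gives $\sqrt d\,K_d'\le dK_d$. By Proposition \ref{limits} and \eqref{one-dim}, both limits exist and $dK_d\le\frac14$. This completes the proof of the theorem.

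\end{document}
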